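\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,colonequals,booktabs,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\impart}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
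\newcommand{\BB}{\mathbb{B}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\defi}[1]{\textsf{#1}}

\title{Counting maps to a curve of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H30, 11F55, 30F10}

\begin{document}

\begin{abstract}
We show that the theorem of de Franchis admits no bound linear in the genus, by constructing curves of every genus $g \geq 2$ with at least a constant times $g^{4/3}$ nonconstant maps to the curve $y^2=x^6-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

De Franchis \cite{deFranchis} proved in 1913 that there are only finitely many nonconstant maps $X \to Y$ between two compact Riemann surfaces of genus at least $2$. How large this number can be, in terms of the genus $g$ of $X$, is an old question. For $X=Y$ the answer is classical: there are at most $84(g-1)$ maps, and this bound of Hurwitz is attained infinitely often \cite{Macbeath}. In low genus there are also sharp results, such as the bound $48$ of Mednykh \cite{Mednykh} for maps from genus $3$ to genus $2$. In general, upper bounds have been given by many authors \cite{Kani,Martens,Tanabe,NaranjoPirola,ChamizoFuertes}; these grow at least exponentially with $g$, whereas Heier \cite{Heier} has conjectured that a polynomial bound holds.

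Much less is known from below. Kani \cite{Kani} showed that the number of quotients of $X$ can exceed every polynomial in $g$, but there the target varies. For a single target, we know of no example in the literature that grows faster than automorphism groups do. This leaves open whether the theorem of de Franchis, like that of Hurwitz, holds with a linear bound. In this paper we show that it does not, even for one fixed target of genus $2$.

\subsection{Main result}

A \defi{curve} is a smooth, projective, connected curve over $\C$; an affine equation stands for its smooth projective model. We write $\Mor(X,Y)$ for the set of nonconstant morphisms $X \to Y$. Our target throughout is the curve
\begin{equation} \label{eqn:C}
C \colon y^2=t^6+4
\end{equation}
of genus $2$, which becomes $y^2=x^6-1$ after rescaling. Our sources are the classical modular curves $X(n)$, the compactified quotients of the upper half-plane $\calH$ by the principal congruence subgroups $\Gamma(n) \leq \SL_2(\Z)$. The genus of $X(n)$ is at most $n^3$.

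\begin{thm} \label{thm:main}
There exist an integer $M \geq 1$ and a real number $\delta>0$ such that
\[ \#\Mor(X(Mp),C) \geq \delta p^4 \]
for all sufficiently large primes $p$.
\end{thm}

\begin{corollary} \label{cor:main}
There exists $\delta'>0$ such that for every $g \geq 2$, some curve $X$ of genus $g$ has $\#\Mor(X,C) \geq \delta' g^{4/3}$.
\end{corollary}

By the bound of Hurwitz, these maps fall into at least a constant times $g^{1/3}$ orbits under $\Aut(X) \times \Aut(C)$.

\begin{remark}
We do not decide the conjecture of Heier. Corollary \ref{cor:main} shows that a bound $O(g^k)$, if there is one, must have $k \geq 4/3$.
\end{remark}

\subsection{Proof sketch}

All of our maps are restrictions of a single holomorphic map $F \colon \BB \to C$, where $\BB$ is the complex ball of dimension $3$. By work of Deligne and Mostow \cite{DM,Mostow}, this ball uniformizes the configurations of six points on $\PP^1$ with weights $(2,2,3,3,1,1)/6$. We forget the two lightest points, and we obtain $F$ by extracting roots from the cross-ratio of the other four. Maps of this kind from ball quotients to curves go back to Livn\'e \cite{Livne}, and they were studied systematically by Deraux \cite{Deraux}.

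The first step is to prove that $F$ is invariant under a \emph{congruence} subgroup $\Delta$ of a unitary group over the Eisenstein integers. (For the description of a two-dimensional example by congruences, see Yamazaki and Yoshida \cite{YY}.) For this we combine a theorem of Allcock \cite{Allcock} with a calculation of the monodromy modulo $2$ and $\sqrt{-3}$.

The second step is to move a copy of $\calH$ inside $\BB$ by translations $T$ at a cusp, with denominator $p$. We find on the order of $p^4$ such translations. Since $\Delta$ is defined by congruences, one and the same conjugate $\Gamma_p$ of $\Gamma(Mp)$ serves for all of them, and each gives a commutative diagram
\begin{equation} \label{eqn:diagram}
\begin{gathered}
\xymatrix@R=4ex@C=7ex{
\calH \ar[r]^{T} \ar[d] & \BB \ar[d] \ar[dr]^{F} \\
\Gamma_p \backslash \calH \ar[r] & \Delta \backslash \BB \ar[r] & C.
}
\end{gathered}
\end{equation}

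The last step is to tell the resulting maps apart. The fibers of $F$ at infinity are unions of hyperplanes, and $T$ can be recovered from the points of $\calH$ that it sends to three of them.

\subsection{Contents}

In section \ref{sec:ball} we recall the uniformization theorems that we use, construct $F$, and prove its invariance (Proposition \ref{prop:congruence}). In section \ref{sec:curves} we restrict $F$ to modular curves, count the restrictions, and prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Periods and monodromy} \label{sec:ball}

In this section, we construct a map from a congruence quotient of the ball to $C$.

\subsection{Hermitian spaces}

Let $\zeta \colonequals \exp(2\pi i/6)$ and $\theta \colonequals i\sqrt{3}$, and let $\calE \colonequals \Z[\zeta]$, with field of fractions $K \subseteq \C$. We have $\calE/2\calE=\F_4$ and $\calE/\theta\calE=\F_3$. The image of $\zeta$ has order $3$ in the first of these fields and order $2$ in the second.

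Let $V$ be a $K$-vector space with a hermitian form $\la\,,\ra$ of signature $(n,1)$, linear in the first variable, and let $V_\C \colonequals V \otimes_K \C$. The \defi{ball} of $V$ is the set $\BB(V)$ of negative lines in $V_\C$. A \defi{hyperplane} in $\BB(V)$ is the set of negative lines orthogonal to a vector $v \in V_\C$ with $\la v,v \ra>0$. For an $\calE$-lattice $L \subseteq V$, we write $\U(L)$ for its stabilizer in the unitary group $\U(V)$, and for $M \geq 1$ we let
\begin{equation}
\U(L,M) \colonequals \{\gamma \in \U(L) : (\gamma-1)L \subseteq ML\}.
\end{equation}

\subsection{Uniformization} \label{sec:unif}

We refer to Deligne--Mostow \cite{DM} for the following construction. Let $D=\sum_{x \in S} m_x[x]$ be a divisor of degree $12$ on $\PP^1$ with $1 \leq m_x \leq 5$; we call such a divisor \defi{stable}. Suppose that $\infty \notin S$. The $\calE$-multiples of the branches of
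\[ w=\prod_{x \in S}(z-x)^{m_x/6} \]
form a local system $\calL_D$ of rank one on $\PP^1 \smallsetminus S$. It has monodromy $\zeta^{m_x}$ around $x$, and the branch $w \sim z^2$ trivializes it at $\infty$. The space
\[ V_D \colonequals H^1(\PP^1 \smallsetminus S,\calL_D \otimes K)=H^1_c(\PP^1 \smallsetminus S,\calL_D \otimes K) \]
has dimension $\#S-2$, and a fixed multiple of the cup product is a hermitian form on it of signature $(\#S-3,1)$. The class of $(\mathrm{d}z/w) \otimes w$ spans a negative line, the \defi{period point} of $D$.

We are mainly concerned with the divisors
\begin{equation} \label{eqn:D}
D=2[a_1]+2[a_2]+3[b_1]+3[b_2]+[c_1]+[c_2].
\end{equation}
Let $\calU$ be the space of tuples $(a_1,a_2,b_1,b_2,c_1,c_2)$ of distinct complex numbers, with universal cover $\widetilde{\calU}$. Fix a base point, and write $S,\calL,V$ for the objects attached to its divisor and $\BB \colonequals \BB(V)$, so that $\dim \BB=3$. Let $\calB$ be the group of braids on $S$ that preserve the multiplicities, and let $\calP=\pi_1(\calU) \leq \calB$ be the pure braid group. Parallel transport gives the \defi{monodromy representation} and the \defi{period map}
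\[ \rho \colon \calB \to \U(V), \qquad \per \colon \widetilde{\calU} \to \BB; \]
the period map is holomorphic and $\rho$-equivariant.

Let $\calM_6$ be the space of tuples in $(\PP^1)^6$, not necessarily distinct, for which \eqref{eqn:D} is stable, modulo $\PGL_2(\C)$ and the interchange of $c_1$ and $c_2$. For pairs $x,x'$ of type $aa,ab,ac,bc,cc$, the number $6/(6-m_x-m_{x'})$ equals $3,6,2,3,3/2$, respectively, and $b_1,b_2$ cannot collide. So the half-integrality condition of Mostow is satisfied, and we have the following theorem.

\begin{thm}[Deligne--Mostow \cite{DM}, Mostow \cite{Mostow}] \label{thm:six}
There is a holomorphic map $q \colon \BB \to \calM_6$ such that $q \circ \per$ is the natural map, and the following statements hold.
\begin{enumerate}[\rm (a)]
\item The map $q$ is the quotient of $\BB$ by the monodromy of the braids fixing $a_1,a_2,b_1,b_2$. The image of $\per$ is open and dense.
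\item The preimage under $q$ of each divisor $\{a_i=b_j\}$ is a nonempty, locally finite union of hyperplanes, along which $q$ has ramification index $6$. The same holds for $\{a_1=a_2\}$, with ramification index $3$.
\end{enumerate}
\end{thm}

This theorem does not say that the monodromy group is a congruence subgroup. For that, we pass to twelve points. Let $\calM_{12}$ be the space of all stable divisors modulo $\PGL_2(\C)$, and let $D'$ be a reduced divisor of degree $12$.

\begin{thm}[Mostow \cite{Mostow}, Thurston \cite{Thurston}, Allcock \cite{Allcock}] \label{thm:twelve}
There is an $\calE$-lattice $\Lambda \subseteq V_{D'}$ such that the period map on reduced divisors extends to an isomorphism
\[ \calM_{12} \xrightarrow{\sim} \U(\Lambda) \backslash \BB(V_{D'}). \]
\end{thm}

The point due to Allcock is that the group here is the \emph{full} unitary group of the lattice. See also Heckman--Looijenga \cite{HL} for an account of the whole statement.

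The two theorems are compatible in the usual way. Choose $D'$ by splitting each $x \in S$ into $m_x$ points of a small disc around $x$. Extension by zero from the complement of these discs gives an isometric embedding $V \hookrightarrow V_{D'}$, and so a holomorphic map
\[ \pi \colon \BB \hookrightarrow \BB(V_{D'}) \to \calM_{12}. \]
As the points in each disc come together, the integrals of $\mathrm{d}z/w$ along arcs joining points of the divisor converge, and those within one disc tend to zero, because $m_x<6$. Thus $\pi \circ \per$ sends a tuple near the base point to the class of its divisor \eqref{eqn:D}. By analytic continuation, the same is true on all of $\widetilde{\calU}$.

\begin{lemma} \label{lem:isbraid}
Let $\gamma \in \U(V)$, and suppose that its extension by the identity on $V^\perp \subseteq V_{D'}$ belongs to $\U(\Lambda)$. Then $\gamma \in K^\times \rho(\calB)$.
\end{lemma}

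\begin{proof}
We have $\pi \circ \gamma=\pi$. For $x$ in a dense open subset of $\BB$, both $x$ and $\gamma x$ are period points. Their divisors are then projectively equivalent, so the two tuples agree in $\calM_6$ after relabeling by an element of $\calB$. By Theorem \ref{thm:six}(a), we have $\gamma x=\rho(\beta)x$ for some $\beta \in \calB$ depending on $x$. Since $\calB$ is countable, and an open set is not covered by countably many proper linear subspaces, some $\rho(\beta)^{-1}\gamma$ is a scalar.
\end{proof}

\subsection{The cross-ratio}

Let
\begin{equation}
P \colonequals (a_1-b_1)(a_2-b_2), \quad Q \colonequals (a_1-b_2)(a_2-b_1), \quad R \colonequals (a_1-a_2)(b_1-b_2).
\end{equation}
Then $P-Q=R$. In a stable tuple no three of $a_1,a_2,b_1,b_2$ coincide, so the cross-ratio $P/Q$ defines a holomorphic map $\calM_6 \to \PP^1$. Let $u \colon \BB \to \PP^1$ be its composition with $q$.

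\begin{prop} \label{prop:F}
There is a holomorphic map $F=(t,y) \colon \BB \to C$ with
\begin{equation} \label{eqn:ty}
t^6=\frac{(u-1)^2}{u}=\frac{R^2}{PQ}, \qquad y^2=\frac{(u+1)^2}{u}=\frac{(P+Q)^2}{PQ}.
\end{equation}
Each of $t^{-1}(0)$ and $t^{-1}(\infty)$ is a nonempty, locally finite union of hyperplanes.
\end{prop}

\begin{proof}
On $\calM_6$, the cross-ratio is $0$ or $\infty$ exactly where $a_i=b_j$ for some $i,j$, and it is $1$ exactly where $a_1=a_2$. By Theorem \ref{thm:six}(b), the zeros and poles of $u$ have order divisible by $6$, and the zeros of $u-1$ have order divisible by $3$. So the divisor of $(u-1)^2/u$ is divisible by $6$ and that of $(u+1)^2/u$ is even. As $\BB$ is simply connected, meromorphic roots $t,y$ exist, and $y^2=t^6+4$.

Where $u \neq 0,\infty$, both $t$ and $y$ are holomorphic. Near the other points, $1/t$ and $y/t^3$ are holomorphic, and these are coordinates on $C$ at infinity. So $F$ is holomorphic. The last statement is again Theorem \ref{thm:six}(b).
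\end{proof}

\subsection{Reduction of the monodromy}

Let $H \colonequals H^1(\PP^1 \smallsetminus S,\calL)$. The monodromy around $c_1$ is $\zeta$, and $\zeta-1$ is a unit, so $\calL/\mathfrak{p}\calL$ has no nonzero global section for any maximal ideal $\mathfrak{p}$. Therefore $H$ is torsion-free: it is a lattice in $V$, stable under $\rho(\calB)$. Since $H^2$ vanishes on a punctured sphere, we also have
\begin{equation}
H/\mathfrak{p}H=H^1(\PP^1 \smallsetminus S,\calL/\mathfrak{p}\calL).
\end{equation}

The group $\calP$ is generated by the Dehn twists $A_{xx'}$ about curves bounding discs in $\C$ that contain exactly two points $x,x' \in S$. The lift of $A_{xx'}$ to $\calL$ is the identity outside the curve and is multiplication by $\zeta^{\pm(m_x+m_{x'})}$ inside. Here the sign depends only on conventions of orientation, and not on $x,x'$. On $V$, the twist acts as a pseudoreflection with determinant $\zeta^{\pm(m_x+m_{x'})}$ \cite[\S 9]{DM}. Similarly, a half twist $\sigma$ interchanging $c_1$ and $c_2$ acts as a pseudoreflection with determinant $-\zeta^{\pm 1}$ \cite{Mostow,Thurston}. This is a primitive cube root of unity, so
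\begin{equation} \label{eqn:sigma}
\rho(\sigma)^3=1.
\end{equation}
Finally, take $c_1$ far from the other five points and move it once around them. On $\PP^1$ this loop contracts across $\infty$, so it changes only the trivialization at $\infty$, and it acts by the scalar $\zeta^{\pm 1}$. Hence
\begin{equation} \label{eqn:scalars}
\calE^\times \subseteq \rho(\calP).
\end{equation}

For $\beta \in \calP$, let $n_{aa},n_{bb},n_{ab}$ be the winding numbers along $\beta$ of $a_1-a_2$, of $b_1-b_2$, and of $PQ$, respectively. Each is a homomorphism $\calP \to \Z$, equal to $1$ on the generators of the indicated type and to $0$ on the others. The following lemma is the key calculation.

\begin{lemma} \label{lem:mod6}
Let $\beta \in \calB$ act trivially on $H/6H$. Then the following statements hold.
\begin{enumerate}[\rm (a)]
\item The braid $\beta$ fixes each of $a_1,a_2,b_1,b_2$.
\item If $\beta \in \calP$, then $n_{ab} \equiv 0 \pmod{2}$ and $n_{aa}+n_{ab}+n_{bb} \equiv 0 \pmod{3}$.
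\end{enumerate}
\end{lemma}

\begin{proof}
The local system $\calL_2 \colonequals \calL/2\calL$ extends over $b_1,b_2$, and $\calL_\theta \colonequals \calL/\theta\calL$ extends over $a_1,a_2$. Taking residues at these points gives $\calB$-equivariant exact sequences
\begin{equation} \label{eqn:residue}
\begin{gathered}
0 \to H^1(\PP^1 \smallsetminus \{a_1,a_2,c_1,c_2\},\calL_2) \to H/2H \to (\calL_2)_{b_1} \oplus (\calL_2)_{b_2} \to 0, \\
0 \to H^1(\PP^1 \smallsetminus \{b_1,b_2,c_1,c_2\},\calL_\theta) \to H/\theta H \to (\calL_\theta)_{a_1} \oplus (\calL_\theta)_{a_2} \to 0.
\end{gathered}
\end{equation}
A braid permutes the stalks on the right as it permutes the points. This proves (a).

For (b), we construct four characters of $\calP$ that factor through its action on $H/6H$ and take the following values on the generators, according to their type.
\begin{equation} \label{eqn:table}
\begin{array}{cc|cccccc}
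\toprule
 & \text{values in} & aa & ab & ac & bb & bc & cc \\
\midrule
\chi_1 & \Z/6\Z & 4 & 5 & 3 & 0 & 4 & 2 \\
\chi_2 & \Z/3\Z & 0 & 2 & 0 & 0 & 1 & 0 \\
\chi_3 & \Z/3\Z & 0 & 0 & 0 & 2 & 2 & 2 \\
\chi_4 & \Z/2\Z & 0 & 0 & 1 & 0 & 0 & 0 \\
\bottomrule
\end{array}
\end{equation}

Define $\chi_1$ by $\det \rho=\zeta^{\pm\chi_1}$. Then $\chi_1(A_{xx'})=m_x+m_{x'}$. This character is determined by the action on $H/6H$, because $\calE^\times$ injects into $\calE/6\calE$.

Next, a pure braid acts on each of $(\calL_2)_{b_1}$ and $(\calL_2)_{b_2}$ by a scalar. Write the product of these two scalars as $\zeta^{\pm\chi_2} \in \F_4^\times$. A twist $A_{b_jx}$ acts on the stalk at $b_j$ by $\zeta^{\pm(3+m_x)}=\zeta^{\pm m_x}$, and a twist whose disc does not contain $b_j$ acts trivially there. This gives the second row.

Let $E$ be the double cover of $\PP^1$ branched at $b_1,b_2,c_1,c_2$, a curve of genus $1$. The first term of the second sequence in \eqref{eqn:residue} is $H^1(E,\F_3)$, where a braid acts by its lift fixing the fiber over $\infty$. There is a homomorphism $\SL_2(\F_3) \to \Z/3\Z$ that sends every positive Dehn twist about a nonseparating curve to $1$; let $\chi_3$ be the resulting character. If the disc of $A_{xx'}$ contains two branch points of $E$, then its boundary lifts to two parallel nonseparating curves, and $A_{xx'}$ lifts to the square of a Dehn twist. Otherwise the disc lifts to a union of discs, and $A_{xx'}$ acts trivially on cohomology. This gives the third row.

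Finally, let $E'$ be the cyclic triple cover that trivializes $\calL_2$. It is branched at $a_1,a_2,c_1,c_2$, so it has genus $2$, and the monodromy at $a_i$ is inverse to that at $c_j$. The first term of the first sequence in \eqref{eqn:residue} is $H^1(E',\F_2)$. Under the isomorphism $\Sp_4(\F_2) \simeq S_6$, a Dehn twist about a nonseparating curve acts as a transposition; let $\chi_4$ be given by the sign of $S_6$. There are three cases.
\begin{itemize}
\item A disc of type $ac$ lifts to a sphere with three holes, and so does its complement. So the twist lifts to a product of three Dehn twists about nonseparating curves, which is odd.
\item A disc of type $aa$ or $cc$ lifts to a torus with one hole, whose first homology is a free $\calE$-module of rank one under the deck group. The lifted twist commutes with the deck group and is the identity off this torus. So it acts by a unit of $\calE$ on one summand of $H_1(E',\Z)$ and trivially on the other. Modulo $2$ it has odd order, so it is even.
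\item Any other disc contains at most one branch point, and the twist acts trivially.
\end{itemize}
This gives the fourth row.

From the table, we read off
\[ \chi_1+\chi_4 \equiv n_{ab} \pmod{2}, \qquad \chi_1+\chi_2-\chi_3 \equiv n_{aa}+n_{ab}+n_{bb} \pmod{3}. \]
All four characters vanish on $\beta$, so (b) follows.
\end{proof}

\subsection{Congruence invariance}

We now show that $F$ descends to a congruence quotient of the ball.

\begin{prop} \label{prop:congruence}
For every $\calE$-lattice $L \subseteq V$, there exists $M \geq 1$ such that $F \circ \gamma=F$ for all $\gamma \in \U(L,M)$.
\end{prop}

\begin{proof}
The lattices $L$, $H$, $\Lambda \cap V$, and the orthogonal projection of $\Lambda$ to $V$ are all commensurable. So for suitable $M$, every $\gamma \in \U(L,M)$ preserves $H$, acts trivially on $H/6H$, and satisfies the hypothesis of Lemma \ref{lem:isbraid}.

By that lemma, $\gamma$ is a scalar multiple of an element of $\rho(\calB)$. The scalar preserves $H$, so it is a unit, and by \eqref{eqn:scalars} we have $\gamma=\rho(\beta)$ with $\beta \in \calB$. By Lemma \ref{lem:mod6}(a), one of $\beta$ and $\beta\sigma^3$ is pure. In view of \eqref{eqn:sigma}, we may suppose that $\beta \in \calP$.

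On $\widetilde{\calU}$, the functions $t \circ \per$ and $y \circ \per$ are branches of $(R^2/PQ)^{1/6}$ and $(P+Q)/(PQ)^{1/2}$, by \eqref{eqn:ty}. Continuation along $\beta$ multiplies them by
\[ \zeta^{2n_{aa}+2n_{bb}-n_{ab}} \quad \text{and} \quad (-1)^{n_{ab}}, \]
respectively. Both factors are $1$ by Lemma \ref{lem:mod6}(b). So $F \circ \gamma=F$ on the image of $\per$, which is dense.
\end{proof}

\section{Modular curves} \label{sec:curves}

With $F$ in hand, we now produce the maps in diagram \eqref{eqn:diagram} and count them. From the previous section we use only Propositions \ref{prop:F} and \ref{prop:congruence}.

\subsection{Translations at a cusp} \label{sec:cusp}

The quadratic form $\la v,v \ra$ on $V$ is indefinite in $8$ variables over $\Q$, so it is isotropic by the theorem of Meyer. We may therefore write
\[ V=Ke \oplus W \oplus Kf, \qquad \la e,e \ra=\la f,f \ra=0, \quad \la e,f \ra=\theta, \]
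where $W$ is the orthogonal complement of $e$ and $f$, positive definite of dimension $2$. Write $|z|^2 \colonequals \la z,z \ra$ for $z \in W_\C$. Denoting the line through $\tau e+z+f$ by $(\tau,z)$, we have
\begin{equation}
\BB=\{(\tau,z) \in \C \times W_\C : 2\sqrt{3}\,\impart \tau>|z|^2\}.
\end{equation}
We identify $\calH$ with the subset $z=0$. The group $\SL_2(\R)$ acts unitarily on $\C e \oplus \C f$; we let it act trivially on $W_\C$, and then it acts on $\calH$ in the standard way.

For $\lambda \in W_\C$ and $s \in \R$, put $\kappa(\lambda,s) \colonequals s+\theta|\lambda|^2/6$. The \defi{translation} $T_{\lambda,s}$ is the linear map given by
\begin{equation} \label{eqn:T}
e \mapsto e, \qquad z \mapsto z-\theta^{-1}\la z,\lambda \ra e \quad (z \in W_\C), \qquad f \mapsto \kappa(\lambda,s)e+\lambda+f.
\end{equation}
One checks directly that $T_{\lambda,s}$ is unitary, with inverse $T_{-\lambda,-s}$. It gives a holomorphic map
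\begin{equation}
\begin{aligned}
\varphi_{\lambda,s} \colon \calH &\to C \\
\tau &\mapsto F(T_{\lambda,s}(\tau,0))=F(\tau+\kappa(\lambda,s),\lambda).
\end{aligned}
\end{equation}

Choose an $\calE$-lattice $L_W \subseteq W$ with $\la L_W,L_W \ra \subseteq 6\calE$. Then $\nu(\ell) \colonequals |\ell|^2/6$ is a positive definite, integer-valued quadratic form on $L_W \simeq \Z^4$. Let $L \colonequals \calE e \oplus L_W \oplus \calE f$. For the rest of the paper, we fix $M$ as in Proposition \ref{prop:congruence} and let $\Delta \colonequals \U(L,M)$.

\subsection{A common level}

Let $p$ be prime, and let
\begin{equation}
\Gamma_p \colonequals \left\{ r \in \SL_2(\Z) :
\begin{gathered}
r_{11} \equiv r_{22} \equiv 1 \!\!\pmod{Mp}, \\
M \mid r_{12}, \quad Mp^2 \mid r_{21}
\end{gathered} \right\}.
\end{equation}
The map $\tau \mapsto p\tau$ conjugates $\Gamma_p$ to $\Gamma(Mp)$, so we identify the compactification of $\Gamma_p \backslash \calH$ with $X(Mp)$.

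\begin{defn}
A pair $(\lambda,s)$ is \defi{$p$-admissible} if $ps \in \Z$ and $\lambda=\ell/p$ for some $\ell \in L_W$ with $\nu(\ell) \equiv 0 \pmod{p}$.
\end{defn}

\begin{lemma} \label{lem:level}
If $(\lambda,s)$ is $p$-admissible, then $\varphi_{\lambda,s}$ induces a morphism $X(Mp) \to C$.
\end{lemma}

\begin{proof}
Let $T \colonequals T_{\lambda,s}$. We have $p\,\kappa(\pm\lambda,\pm s)=\pm ps+\theta\nu(\ell)/p \in \calE$, so \eqref{eqn:T} gives $T^{\pm 1}L \subseteq p^{-1}L$.

Let $r \in \Gamma_p$ and $v \in L$, and write $T^{-1}v=\xi e+z+\eta f$. Then $\xi \in p^{-1}\calE$, and $\eta \in \calE$ because translations preserve the coefficient of $f$. Therefore
\[ (r-1)T^{-1}v=\bigl((r_{11}-1)\xi+r_{12}\eta\bigr)e+\bigl(r_{21}\xi+(r_{22}-1)\eta\bigr)f \ \in\ M\calE e+Mp\calE f. \]
Since $Te=e$ and $pTf \in L$, we obtain $(TrT^{-1}-1)v \in ML$. The same holds for $r^{-1}$, so $TrT^{-1} \in \Delta$.

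By Proposition \ref{prop:congruence}, it follows that $\varphi_{\lambda,s}$ is invariant under $\Gamma_p$. The induced map $\Gamma_p \backslash \calH \to C$ extends over the cusps by the great Picard theorem, as $C$ is compact and hyperbolic \cite[Chapter VI]{Kobayashi}.
\end{proof}

\begin{lemma} \label{lem:count}
Let $\Omega \subseteq W_\C$ be a closed ball of positive radius. Then there exists $\delta_0>0$ such that for all sufficiently large $p$, at least $\delta_0p^4$ pairs in $\Omega \times [0,1]$ are $p$-admissible.
\end{lemma}

\begin{proof}
Suppose that $p$ is odd and that $\nu$ is nondegenerate modulo $p$. Write $\psi(n) \colonequals \exp(2\pi in/p)$. For a homomorphism $k \colon L_W \to \Z$, we have
\[ \sum_{\substack{\ell \in L_W/pL_W \\ \nu(\ell) \equiv 0}} \psi(k(\ell))=\frac{1}{p}\sum_{j \in \F_p}\ \sum_{\ell \in L_W/pL_W} \psi(j\nu(\ell)+k(\ell)). \]
For $j \neq 0$, the inner sum is a Gauss sum in four variables, of absolute value $p^2$. So the total is $p^3+O(p^2)$ if $k=0$, and it is $O(p^2)$ for fixed $k \neq 0$ and large $p$.

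By the criterion of Weyl, the $p^3+O(p^2)$ torsion points $\ell/p$ with $p \mid \nu(\ell)$ become equidistributed in the torus $W_\C/L_W$. In particular, a proportion of them bounded away from zero have a representative in $\Omega$. For each of these, there are $p+1$ choices of $s$.
\end{proof}

\subsection{Shadows}

It remains to see that the maps $\varphi_{\lambda,s}$ are nonconstant and seldom equal. Consider a hyperplane $Z \subseteq \BB$ whose normal vector can be scaled to the form $v=\xi e+\mu+f$. Its equation is
\begin{equation} \label{eqn:hyperplane}
\tau=\overline{\xi}-\theta^{-1}\la z,\mu \ra.
\end{equation}
If $x=\tau e+z+f$ is orthogonal to $v$, then
\[ |z-\mu|^2=\la x-v,x-v \ra=\la x,x \ra+\la v,v \ra. \]
So the projection of $Z$ to $W_\C$ is the open ball $|z-\mu|^2<\la v,v \ra$. We call this ball the \defi{shadow} of $Z$, and we call $\mu$ the \defi{center} of $Z$.

\begin{lemma} \label{lem:shadow}
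Let $Z$ be any hyperplane in $\BB$. Then every nonempty open subset of $W_\C$ contains the shadow of $\gamma Z$ for some $\gamma \in \Delta$.
\end{lemma}

\begin{proof}
Let $v=\xi e+\mu+\eta f$ be normal to $Z$. The function
\[ \lambda \mapsto \la T_{\lambda,0}f,v \ra=-\tfrac{1}{2}\overline{\eta}\,|\lambda|^2+\la \lambda,\mu \ra-\theta\overline{\xi} \]
is a nonzero polynomial in the real coordinates of $\lambda$. So the given open set contains a point $\lambda \in W$ where it does not vanish.

The vector $f' \colonequals T_{\lambda,0}f \in V$ is isotropic. Hence for $k \in \Z$ the map
\[ \gamma_k(x) \colonequals x+k\theta\la x,f' \ra f' \]
is unitary, and it belongs to $\Delta$ when $k$ is sufficiently divisible. The coefficient of $f$ in $\gamma_kv$ is $\eta_k \colonequals \eta+k\theta\la v,f' \ra$, which tends to infinity with $k$. The shadow of $\gamma_kZ$ has center $(\mu+k\theta\la v,f' \ra\lambda)/\eta_k$ and squared radius $\la v,v \ra/|\eta_k|^2$. These tend to $\lambda$ and $0$, respectively.
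\end{proof}

\begin{prop} \label{prop:separate}
There exist a closed ball $\Omega \subseteq W_\C$ of positive radius and an integer $n \geq 1$ such that the following statements hold.
\begin{enumerate}[\rm (a)]
\item The map $\varphi_{\lambda,s}$ is nonconstant for all $(\lambda,s) \in \Omega \times [0,1]$.
\item Any given map $\calH \to C$ is equal to $\varphi_{\lambda,s}$ for at most $n^3$ pairs $(\lambda,s) \in \Omega \times [0,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
By Propositions \ref{prop:F} and \ref{prop:congruence}, the sets $t^{-1}(0)$ and $t^{-1}(\infty)$ are nonempty unions of hyperplanes, stable under $\Delta$. We apply Lemma \ref{lem:shadow} four times, to choose hyperplanes $Z_1,Z_2,Z_3 \subseteq t^{-1}(\infty)$ and $Z_4 \subseteq t^{-1}(0)$, with centers $\mu_1,\dots,\mu_4$, so that each shadow lies in the one before. We arrange also that the shadow of $Z_2$ misses $\mu_1$, and that the shadow of $Z_3$ misses the complex line through $\mu_1$ and $\mu_2$. Then $\mu_2-\mu_1$ and $\mu_3-\mu_1$ form a basis of $W_\C$. Let $\Omega$ be a closed ball in the shadow of $Z_4$, and let $G \colonequals \Omega \times [0,1]$.

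Let $(\lambda,s) \in G$. The set $T_{\lambda,s}\calH$ consists of all points of $\BB$ with $z=\lambda$, so it meets each $Z_j$. Thus $t$ takes both values $0$ and $\infty$ on it, which proves (a).

By \eqref{eqn:hyperplane}, the point of $\calH$ that $T_{\lambda,s}$ sends to $Z_j$ is
\begin{equation}
\tau_j(\lambda,s)=\overline{\xi_j}-\theta^{-1}\la \lambda,\mu_j \ra-\kappa(\lambda,s)
\end{equation}
for a constant $\xi_j$. The differences $\tau_2-\tau_1$ and $\tau_3-\tau_1$ determine $\lambda$, and then $\tau_1$ determines $s$. So $(\tau_1,\tau_2,\tau_3)$ is injective on $G$.

As $G$ is compact and the $\tau_j$ are continuous, the set
\[ \{T_{\lambda',s'}(\tau_j(\lambda,s),0) : (\lambda,s),(\lambda',s') \in G,\ j=1,2,3\} \subseteq \BB \]
is compact. By local finiteness, it meets only a finite number $n$ of the hyperplanes that make up $t^{-1}(\infty)$.

Now fix $(\lambda',s') \in G$, and suppose that $\varphi_{\lambda,s}=\varphi_{\lambda',s'}$ with $(\lambda,s) \in G$. For $j=1,2,3$, the point $\tau_j(\lambda,s)$ is a pole of $t \circ \varphi_{\lambda,s}$, so $T_{\lambda',s'}$ sends it to one of these $n$ hyperplanes. None of them contains $T_{\lambda',s'}\calH$, by (a), so each meets $T_{\lambda',s'}\calH$ in at most one point. This leaves at most $n$ possibilities for each $\tau_j(\lambda,s)$, and hence at most $n^3$ for $(\lambda,s)$.
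\end{proof}

\subsection{Proof of main result}

We can now conclude.

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Take $M$ as in section \ref{sec:cusp} and $\Omega,n$ as in Proposition \ref{prop:separate}; none of these depends on $p$. By Lemma \ref{lem:count}, for large $p$ there are at least $\delta_0p^4$ pairs in $\Omega \times [0,1]$ that are $p$-admissible. By Lemma \ref{lem:level}, each gives a morphism $X(Mp) \to C$. By Proposition \ref{prop:separate}, these morphisms are nonconstant, and each arises at most $n^3$ times. So we may take $\delta=\delta_0/n^3$.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:main}}]
Suppose first that $g$ is large. By Bertrand's postulate, there is a prime $p$ with $g/16 \leq (Mp)^3 \leq g/2$. The genus $g_0$ of $X(Mp)$ is then at most $g/2$, so $X(Mp)$ has a double cover $X$ branched at $2g-4g_0+2>0$ points. The curve $X$ has genus $g$, and composition with the cover is injective on morphisms. Hence
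\[ \#\Mor(X,C) \geq \delta p^4 \geq \delta M^{-4}(g/16)^{4/3}. \]
For each of the finitely many remaining $g \geq 2$, either $C$ or a double cover of $C$ has genus $g$ and maps onto $C$, so it suffices to decrease the constant.
\end{proof}

\begin{remark}
The dimension of the ball matters in Lemma \ref{lem:count}. For a ball of dimension $2$, the form $\nu$ would be binary, and there would be only $O(p^2)$ admissible pairs in a bounded set, fewer than the genus of $X(Mp)$.
\end{remark}

\begin{remark}
The proof is special to the curve $C$: a lift of $F$ to an \'etale cover of $C$ is invariant under a subgroup of finite index, but we have no reason to expect it to be a congruence subgroup. We do not know for which other targets $Y$ the number $\#\Mor(X,Y)$ can grow faster than linearly in the genus of $X$.
\end{remark}

\end{document}
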